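# The chiral de Rham complex and rigidity on the formal loop space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Free fields with values in a vector space form a vertex algebra, and one may ask what becomes of this algebra when the target is curved. Malikov, Schechtman and Vaintrob [MSV] showed that, with as many fermions as bosons, the local models glue. The result is the chiral de Rham complex $\Omega^{ch}_X$ of a smooth variety $X$. They suggested that it should be a de Rham complex of delta functions on the loop space, supported on the arcs.

Kapranov and Vasserot [KV1] made this a theorem. They constructed an ind-scheme $\mathcal L(X)$ of formal loops, the complex $\mathcal{CDR}(\omega_X)$ of such delta functions, and a vertex operation coming from the collision of two loops. Their main result, [KV1, Theorem 6.3.1], is an isomorphism of sheaves of differential vertex algebras
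$$\Omega^{ch}_X\simeq\mathcal{CDR}(\omega_X).$$
Our purpose is to give a short proof of it, for every smooth variety over a field of characteristic $0$ (Theorem 5.1.2).

The difficulty is that $\mathcal{CDR}(\omega_X)$ is a limit over finite-dimensional approximations which depend on coordinates. In [KV1] this is handled by a theory of $\mathcal D$-modules on ind-pro-schemes. The comparison with [MSV] then passes through chiral enveloping algebras on all powers of a curve, and through changes of variables in Clifford and Weyl algebras. The later accounts known to us, [KV2] and [IY], build on the same formalism.

We replace this machinery by a uniqueness statement. As a module over the differential forms on the loop space, the complex is cofree, so each of its endomorphisms is multiplication by a form. Two models of the complex therefore differ by a closed 1-form, which the Poincaré lemma removes (Theorem 3.2.1). This gives independence of coordinates and the factorization structure at once. Since there are no forms of degree $-1$, contractions with vector fields are canonical as well. The vertex operation is then computed by expanding $t^m(t-z)^n$ in three ways. The gluing formulas of [MSV] follow by applying $d$ to the transformation rules for functions and vector fields.

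No result of [KV1] is assumed, but the definitions are due to Kapranov and Vasserot. So are the ideas of Section 2, which includes a proof of their factorization theorem [KV1, Theorem 3.2.4], and the Fock space description in (4.2). We do not discuss their modules $\mathcal{CDR}(\mathcal M)$ for other $\mathcal D_X$-modules $\mathcal M$, which do not enter the main theorem.

Several other ingredients have a history. The use of dg modules over forms in place of $\mathcal D$-modules goes back to [Kap] and [BD2, §7.2], and Lemma 3.1.3 is a form of Matlis duality. Generating $\Omega^{ch}_X$ by forms, contractions and Lie derivatives is the approach of [LL]; see also [MST]. The argument in (4.3) is the familiar one with Ward identities, cf. [FBZ] and [KV1, (6.4)]. The closest relatives of Theorem 3.2.1 are the uniqueness theorems of Beilinson and Drinfeld [BD1, §3.9] and Bressler [Br]. Those concern chiral or vertex algebroids over the de Rham complex of $X$. Ours concerns a module on the loop space, before any vertex structure is present.

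## 2. The loop spaces

**(2.1) Loops along a divisor.** Let $X$ be a scheme of finite type over a field $k$, let $C$ be a smooth curve, and let $I$ be a nonempty finite set. For a $k$-algebra $R$ with nilradical $\mathfrak n$ and a point $c\in C^I(R)$, let $D\subset C_R$ be the sum of the graphs of the $c_i$. Its support $|D|$ carries the sheaves of rings
$$\mathcal O_c=\varprojlim_n\mathcal O/\mathcal O(-nD),\qquad \mathcal K_c=\varinjlim_m\mathcal O_c(mD),\qquad \mathcal K^{\surd}_c=\mathcal O_c+\mathfrak n\mathcal K_c .$$
The stalks of $\mathcal O_c$ are local. So are those of $\mathcal K_c^\surd$, because $\mathfrak n\mathcal K_c$ is a nil ideal. We denote the rings of global sections by $O_c\subset K^\surd_c\subset K_c$.

Call an affine open set $S\subset C^I$ *good* if, for the universal point over $S$, the ideal of $D$ in $O_c$ has a generator $q$ and $O_c/q$ is free over $\mathcal O(S)$. Good sets cover $C^I$, since $D$ is finite and locally free over the base. Lift a basis of $O_c/q$ to elements $e_\nu\in O_c$. For every $c\in S(R)$, the elements of $K_c$ are then the series
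$$\sum_{l\gg-\infty}\ \sum_\nu u_{l\nu}\,e_\nu q^l,\qquad u_{l\nu}\in R. \tag{2.1.1}$$
A series lies in $O_c$ if its polar coefficients (those with $l<0$) vanish, and in $K_c^\surd$ if they are nilpotent.

**(2.1.2) Definition** (cf. [KV1, (3.3.2)]). *An $R$-point of $\mathcal L(X)_{C^I}$ is a pair $(c,\rho)$, where $c\in C^I(R)$ and $\rho:(|D|,\mathcal K_c^\surd)\to X$ is a morphism of locally ringed spaces over $k$. The functor of arcs $\mathcal L^0(X)_{C^I}$ is defined in the same way with $\mathcal O_c$.*

For $X=\operatorname{Spec}A$, a loop $\rho$ is a homomorphism $A\to K^\surd_c$. In that case the homomorphisms $A\to K_c$ define a third functor $\tilde{\mathcal L}(X)_{C^I}$. We write $\mathcal L(X)$ and $\mathcal L^0(X)$ for the fibers at $0\in\mathbb A^1$, where $K_c=R((t))$. A formal coordinate identifies them with the fibers at a point of any curve.

Our sheaves of rings depend only on the closed set $|D|$. Moreover, a map out of a disjoint union is a family of maps. So each of the three families of functors carries the following structures, where $J\to I$ is a surjection with fibers $J_i$.

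(a) An integrable connection along $C^I$: points $c$ which agree modulo nilpotents have the same fiber.

(b) An identification of the $I$-th functor with the restriction of the $J$-th one to the diagonal $C^I\subset C^J$.

(c) An identification of the $J$-th functor with the product of the $J_i$-th ones, over the open set where the corresponding divisors are disjoint.

These identifications only restrict $\rho$ or leave it unchanged. They are therefore compatible with each other, with composition of surjections, and with the inclusions $\mathcal L^0\subset\mathcal L\subset\tilde{\mathcal L}$. Such a structure is called a *factorization monoid*.

**(2.2) Loops in a chart.** A *chart* is an affine open set $U=\operatorname{Spec}A\subset X$ which admits an étale map $x=(x^1,\dots,x^N):U\to\mathbb A^N$. Let $\mathbb D$ be the functor whose $R$-points are the sequences $(y_1,y_2,\dots)$ of nilpotent elements of $R$, almost all zero. It is the union of the schemes
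$$\mathbb D_m=\operatorname{Spec}k[y_1,\dots,y_m]/(y_1^m,\dots,y_m^m).$$
(If $N=0$, omit the variables $y_j$ throughout.)

**(2.2.1) Proposition.** *Let $U$ be a chart and $S$ a good set. Then $\mathcal L^0(U)_S$ is an affine scheme, flat over $S$. The polar coefficients of the series $\rho(x^i)$ give an isomorphism*
$$\mathcal L(U)_S\simeq\mathcal L^0(U)_S\times\mathbb D.$$

*Proof:* The functor $\mathcal L^0(U)_S$ is the projective limit of the Weil restrictions $Z_n=\underline{\operatorname{Hom}}_S((n+1)D,U\times S)$. These are affine and smooth over $S$, which proves the first claim.

Put $\bar K=K_c^\surd/\mathfrak nK_c$. For $B=O_c$ and for $B=K_c^\surd$, the map $B\to\bar K$ is surjective with nil kernel. Since $x$ is étale,
$$U(B)=U(\bar K)\times_{\bar K^N}B^N.$$
By (2.1.1) we have $K_c^\surd=O_c\oplus P$, where $P$ consists of the polar parts with nilpotent coefficients. As $P$ maps to zero in $\bar K$, we obtain $U(K_c^\surd)=U(O_c)\times P^N$, functorially in $R$. ∎

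In particular, the same lifting property shows that a point of $\mathcal L(U)$ is given by a point $u$ of $U$ and the coefficients $x^i_n$, $n\ne0$, of $x^i(t)=\rho(x^i)=\sum x^i_nt^n$. Here $x^i_0=x^i(u)$. In characteristic $0$,
$$\rho(f)=\sum_{\alpha}\frac{(\partial^\alpha f)(u)}{\alpha!}\,(x(t)-x_0)^\alpha,\qquad f\in A. \tag{2.2.2}$$
Indeed, the series converges $t$-adically and defines a homomorphism with the prescribed $u$ and $x^i(t)$.

**(2.3) Representability.** The following statement is not used later. We include it to complete the proof of [KV1, Theorem 3.2.4].

**(2.3.1) Theorem.** *The functor $\mathcal L^0(X)_{C^I}$ is a scheme, and $\mathcal L(X)_{C^I}$ is an ind-scheme, a union of nilpotent extensions of it. For affine $X$, the functor $\tilde{\mathcal L}(X)_{C^I}$ is an ind-scheme. If $X$ is smooth, these factorization monoids are formally smooth over $C^I$.*

*Proof:* First let $X$ be closed in an affine space, and work over a good set. Bound the pole order in (2.1.1) and, for $\mathcal L$, the order of nilpotence of the polar coefficients. The equations of $X$ become polynomial equations in the coefficients. This gives the required affine schemes.

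For general $X$, choose a partition $I=\bigsqcup I_j$, good sets $S_j\subset C^{I_j}$, and affine open sets $U_j\subset X$. Require that $(c_i)_{i\in I_j}\in S_j$, that the corresponding divisors $D_j$ be disjoint, and that $\rho(|D_j|)\subset U_j$. These are quasi-compact open conditions, because $\rho$ gives a morphism $\operatorname{Spec}R_{\rm red}\to X$ on each graph. By (2.1)(c) they define an open part $F_\beta$ of $\prod_j\mathcal L(U_j)_{S_j}$. Finitely many $F_\beta$ cover our functor $F$, as one sees by partitioning $I$ according to which $c_i$ coincide. The same covering shows that the arcs form a scheme.

Given a map from an affine scheme $W$ to $F$, the quasi-compact scheme $W\times_FF_\beta$ maps into a term of the ind-scheme $F_\beta$. Take its scheme-theoretic image there. These images commute with open restriction, so they glue to a quasi-compact closed subscheme of $F$ through which $W$ factors. Such subschemes form a filtering family with union $F$. For $\tilde{\mathcal L}$, apply this argument to a finite covering of $C^I$ by good sets.

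Now let $X$ be smooth, let $J\subset R$ be an ideal of square zero, let $c\in C^I(R)$, and let $\rho$ be given over $R/J$. Reduction modulo $J$ is surjective on our rings and has a kernel of square zero. This settles the affine case. In general, choose a nilpotent ideal $\mathfrak m\supset J$ modulo which $\rho$ is an arc $\rho_0$. By lifting successively along the ideals $\mathfrak m^iJ$, we may assume $\mathfrak mJ=0$. The local lifts of $\rho$ then form a torsor under
$$\varinjlim_m\varprojlim_n\ \rho_0^*\Theta_X\otimes\bigl(J\otimes_R\mathcal O(mD)/\mathcal O(-nD)\bigr),$$
where $\Theta_X$ is the tangent sheaf, and $m=0$ in the case of arcs. The terms are quasi-coherent on affine schemes, and the projective transition maps are surjective. So the first Čech cohomology of any finite affine covering vanishes, and $\rho$ lifts. ∎

## 3. Delta complexes on formal tubes

From now on $\operatorname{char}k=0$. Modules are graded. Linearity, commutators and tensor products follow the Koszul sign rule.

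**(3.1) Tubes.** A *tube* over a $k$-algebra $R$ is an ind-scheme $T$ over $R$ with an affine subscheme $Z$, such that the pair $(T,Z)$ is isomorphic to $(Z\times\mathbb D,Z\times0)$ by a map which is the identity on $Z$. Such an isomorphism is called a *splitting*. It is not part of the data.

A $p$-form on $T$ assigns an element of $\Omega^p_{R'/R}$ to each $R'$-point of $T$, compatibly with change of $R'$. Forms make up a dg algebra $\Omega(T)=\bigoplus_{p\ge0}\Omega^p(T)$, with $\Omega^0(T)=\mathcal O(T)$. The kernels of the restrictions to points define a topology on it. A module is *discrete* if each of its elements has an open annihilator. We put
$$\mathfrak a=\operatorname{Ker}\bigl(\Omega(T)\to\Omega(Z)\bigr).$$

Choose a splitting. Since $\Omega(\mathbb D_m)=k[y_j,dy_j]_{j\le m}/(y_j^m,\,y_j^{m-1}dy_j)$, the $p$-forms on $T$ are all the series
$$\sum_\mu\alpha_\mu\,\mu,\qquad\alpha_\mu\in\Omega(Z),$$
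of total degree $p$, where $\mu$ runs over the monomials in the $y_j$ and $dy_j$.

Introduce even variables $a_j$ of degree $0$ and odd variables $\psi_j$ of degree $-1$. Put
$$V=\Omega(Z)[a_j,\psi_j],\qquad d=d_Z+\sum_ja_j\frac{\partial}{\partial\psi_j},\qquad\delta=1\in V. \tag{3.1.1}$$
Let $y_j$ act on $V$ as $-\partial/\partial a_j$, and let $dy_j$ act as $\partial/\partial\psi_j$. Then $[d,y_j]=dy_j$, and each vector is killed by almost all $\mu$. So $V$ is a discrete dg module over $\Omega(T)$, and $d\delta=0$.

**(3.1.2) Definition.** *A delta complex on $T$ is a dg module over $\Omega(T)$ with a distinguished element $\delta$, isomorphic to (3.1.1) for some splitting. A morphism of delta complexes is an $\Omega(T)$-linear map of degree $0$ which commutes with $d$ and preserves $\delta$.*

In the next lemma we ignore $d$. Let $\pi:V\to\Omega(Z)$ be the constant term.

**(3.1.3) Lemma.** *(a) The vectors of $V$ killed by $\mathfrak a$ are those of $\Omega(Z)\delta$.*

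*(b) For a discrete $\Omega(T)$-module $M$, composition with $\pi$ is a bijection*
$$\operatorname{Hom}_{\Omega(T)}(M,V)\to\operatorname{Hom}_{\Omega(Z)}(M,\Omega(Z)),$$
*where $\Omega(Z)$ acts on $M$ through the splitting.*

*(c) Every $\Omega(T)$-linear endomorphism of $V$ of degree $p$ is multiplication by a unique $p$-form.*

*Proof:* Part (a) says that a polynomial with vanishing partial derivatives is constant.

For the pairing $\pi(\mu v)$, the monomials $\mu$ and the monomials in $a_j,\psi_j$ are dual to each other, up to nonzero rational factors. Hence $V$ is the module of continuous $\Omega(Z)$-linear maps $\Omega(T)\to\Omega(Z)$. The inverse of the map in (b) sends $\lambda$ to the homomorphism $m\mapsto(\alpha\mapsto\lambda(\alpha m))$.

By (b), an endomorphism of $V$ amounts to a choice of elements of $\Omega(Z)$ of the appropriate degrees, one for each monomial in $a_j,\psi_j$. By the same duality, this is a series $\sum\alpha_\mu\mu$. This proves (c). ∎

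**(3.2) Rigidity.**

**(3.2.1) Theorem.** *There is exactly one morphism between any two delta complexes on a tube, and it is an isomorphism.*

*Proof:* The complex $\mathfrak a$ is acyclic. Indeed, the commutator of $d$ with the contraction by $\sum y_j\,\partial/\partial y_j$ multiplies $\alpha_\mu\mu$ by the length of $\mu$, so it is invertible on $\mathfrak a$. Note also that a function $h\in\mathfrak a$ is nilpotent on each $Z\times\mathbb D_m$. Thus $e^h$ and $(1+h)^{-1}$ are defined.

Let $V,V'$ be the complexes (3.1.1) of two splittings. Filter $V$ by the polynomial degree in $a_j,\psi_j$. The first term is $\Omega(Z)\delta$, and the successive quotients are free modules over $\Omega(T)/\mathfrak a=\Omega(Z)$. So the filtration splits over $\Omega(Z)$ even when $\Omega(Z)$ acts through the *second* splitting. For that action we get a linear map $V\to\Omega(Z)$ of degree $0$ with $\delta\mapsto1$.

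By (3.1.3)(b) this map comes from an $\Omega(T)$-linear map $F:V\to V'$, and $F\delta=\delta'$ by (3.1.3)(a). There is a similar map in the opposite direction. By (3.1.3)(c), both composites are multiplications by functions in $1+\mathfrak a$. Hence $F$ is invertible.

The operator $F^{-1}d'F-d$ is $\Omega(T)$-linear of degree $1$, so it is a 1-form $\eta$. It kills $\delta$, so $\eta\in\mathfrak a$. The equation $(d+\eta)^2=0$ gives $d\eta=0$. Therefore $\eta=dh$ with $h\in\mathfrak a$, and $Fe^{-h}$ is an isomorphism of delta complexes.

Finally, an endomorphism of a delta complex is a function $u$ with $u-1\in\mathfrak a$ and $du=0$. Acyclicity gives $u=1$. ∎

We may thus speak of *the* delta complex $V(T)$.

**(3.2.2) Corollary.** *There are canonical isomorphisms*
$$V(T)\otimes_RR'\simeq V(T_{R'}),\qquad V(T_1)\otimes_RV(T_2)\simeq V(T_1\times_RT_2).$$
*If $T'\subset T$ is the open tube over an affine open subset of $Z$, then $V(T')$ is the localization of $V(T)$. Every diagram formed from these identifications and from isomorphisms of tubes commutes.*

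*Proof:* Base change, tensor product and localization of discrete dg modules are defined without a splitting. (To localize, write the module as a union of modules on closed subschemes.) Once splittings are chosen, these operations take complexes (3.1.1) to complexes (3.1.1). Now apply the theorem. ∎

**(3.3) Contractions.** A *vector field* on $T$ is a continuous $R$-linear derivation of $\mathcal O(T)$.

**(3.3.1) Lemma.** *For each vector field $\xi$ there is a unique operator $\iota_\xi$ of degree $-1$ on $V(T)$ such that $[\iota_\xi,f]=0$ and $[\iota_\xi,df]=\xi(f)$ for all $f\in\mathcal O(T)$.*

*Proof:* Functions and their differentials generate a dense subalgebra of $\Omega(T)$. So the difference of two such operators is $\Omega(T)$-linear of degree $-1$, and it vanishes by (3.1.3)(c).

For existence, choose a splitting and write $\xi(f)=\sum_\mu\xi_\mu(f)\mu$ for $f\in\mathcal O(Z)$. Here $\mu$ runs over the monomials in the $y_j$. Each $\xi_\mu$ is a derivation of $\mathcal O(Z)$, with the usual contraction $\iota_{\xi_\mu}$ on $\Omega(Z)$. Put
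$$\iota_\xi=\sum_\mu\iota_{\xi_\mu}\,\mu+\sum_j\psi_j\,\xi(y_j). \tag{3.3.2}$$
Both sums are finite on each vector, the second because $\xi(y_j)\to0$. The required relations hold for $f\in\mathcal O(Z)$ and for $f=y_j$. They follow for all $f$ by the Leibniz rule and continuity. ∎

## 4. The de Rham complex of the loop space

**(4.1) Construction of the complex.** Let $X$ be smooth and let $U$ be a chart. By (2.2.1), the loop spaces of $U$ are tubes around its arc spaces. Put
$$\mathcal{CDR}(\omega_X)(U)=V(\mathcal L(U)),$$
with the restriction maps given by (3.2.2). If we fix coordinates on $U$, then on its affine open subsets this presheaf is $\mathcal O_U$ tensored with a fixed vector space. So it defines a sheaf on $X$.

Likewise, the complexes $V(\mathcal L(U)_S)$ for good $S$ glue to a complex $\mathcal E_I$ of flat quasi-coherent sheaves on $C^I$. By (3.2.2), the identifications (2.1)(b), (c) give compatible isomorphisms
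$$\mathcal E_J|_{C^I}\simeq\mathcal E_I,\qquad \boxtimes_i\,\mathcal E_{J_i}\simeq\mathcal E_J,$$
the second over the set where the divisors are disjoint. These are the data of a factorization algebra. The axiom for the unit $\delta$ is checked in (4.3).

**(4.1.1) Proposition.** *These complexes, with their gluing and factorization maps, are those defined in [KV1, (5.4), (6.1)].*

*Proof:* We recall the definition given there. The loop space is presented by schemes of finite type, cofinal with the schemes $W=Z_n\times\mathbb D_m$ from (2.2). Let $r_n$ be the dimension of $Z_n$ over the base. Take the right $\mathcal D$-module of delta functions along $Z_n\subset Z_n\times\mathbb A^m$. Its part supported scheme-theoretically on $W$ is $M=\omega_{Z_n}\otimes\mathcal O(\mathbb D_m)^*$. The complex of [KV1] is the inductive limit of the de Rham complexes
$$\operatorname{Hom}(\Omega_W^{r_n-\bullet},M)=\Omega(Z_n)\otimes\Omega(\mathbb D_m)^*.$$
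We fix the overall shift so that the fundamental class $\delta:\Omega_W^{r_n}\to\omega_{Z_n}\subset M$ has degree $0$.

The transition maps are pullback on the first factor and the transpose of restriction on the second. By the duality in the proof of (3.1.3), the limit is (3.1.1).

The maps used in [KV1] to change the presentation and to factorize are built from the following ones:

- for a closed embedding $W\subset W'$, composition with $\Omega_{W'}\to\Omega_W$;
- for a smooth map $p:W'\to W$ of relative dimension $r$, pullback and composition with $\Omega_{W'}^{i+r}\to p^*\Omega_W^i\otimes\omega_{W'/W}$;
- base change and exterior products.

Each of them commutes with $d$, is linear over forms, and preserves the fundamental class. In the limit they give morphisms of delta complexes. These agree with ours by Theorem 3.2.1. ∎

**(4.2) The generating fields.** Fix a chart $U=\operatorname{Spec}A$ with coordinates $x^i$ and dual vector fields $\partial_i$. Let $C=\mathbb A^1$, with coordinate $t$. Then $C^I$ is good, with $q=\prod(t-c_i)$. For $c\in C^I(R)$, let $V_c$ be the delta complex of the fiber $\mathcal L(U)_c$.

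Let $\operatorname{Res}:K_c\to R$ be the sum of the residues along $D$. It vanishes on $O_c$, and on $R[t,q^{-1}]$ it is the coefficient of $t^{-1}$ in the expansion at infinity. For $h\in K_c$, $f\in A$ and $\theta\in\operatorname{Der}A$, define operators on $V_c$ as follows:

- $f[h]$ is multiplication by the function $\rho\mapsto\operatorname{Res}(h\rho(f))$;
- $\iota_\theta[h]$ is contraction with the vector field $\rho\mapsto\rho+\varepsilon h\,(\rho\circ\theta)$, where $\varepsilon^2=0$;
- $df[h]=[d,f[h]]$ and $L_\theta[h]=[d,\iota_\theta[h]]$.

We call the symbols $g=f,\ dx^i,\ \iota_{\partial_i},\ L_{\partial_i}$ the *generators*. The operators $g[h]$ commute with base change and depend on $c$ only through $|D|$. If $D$ is a disjoint union of two divisors and $h=(h',h'')$, then
$$g[h]=g[h']\otimes1+1\otimes g[h'']. \tag{4.2.1}$$
For functions, these statements are properties of the residue. For contractions, they follow from the uniqueness in (3.3.1). The other two cases follow by commuting with $d$.

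Now take $c=0$, and put $V=V(\mathcal L(U))$ and $g_{(n)}=g[t^n]$. In the notation of [MSV], set
$$b^i_n=x^i[t^{n-1}],\qquad\phi^i_n=dx^i[t^{n-1}],\qquad\psi^i_n=\iota_{\partial_i}[t^n],\qquad a^i_n=L_{\partial_i}[t^n].$$
Thus $b^i_n$ is the function $x^i_{-n}$. The vector field attached to $\partial_i$ and $h=\sum h_nt^n$ is $\sum h_n\,\partial/\partial x^i_n$. So (3.1.1) and (3.3.2) become
$$V=A[\,b^i_n,\ a^i_n,\ \psi^i_n\ (n<0);\ \ \phi^i_n\ (n\le0)\,],\qquad d=\sum_{i,n}a^i_n\phi^i_{-n}. \tag{4.2.2}$$
The listed operators and $b^i_0=x^i$ act by multiplication. The others act by
$$a^i_n=\frac{\partial}{\partial b^i_{-n}},\quad\psi^i_n=\frac{\partial}{\partial\phi^i_{-n}}\quad(n\ge0),\qquad b^i_n=-\frac{\partial}{\partial a^i_{-n}},\quad\phi^i_n=\frac{\partial}{\partial\psi^i_{-n}}\quad(n>0). \tag{4.2.3}$$
With $b^i(z)=\sum b^i_nz^{-n}$, formula (2.2.2) gives
$$\sum_nf_{(n)}z^{-n-1}=\sum_\alpha\frac{\partial^\alpha f}{\alpha!}\,(b(z)-b_0)^\alpha. \tag{4.2.4}$$

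We record three consequences.

- For $n\ge0$ we have $g_{(n)}\delta=0$.
- Each vector is killed by $g_{(n)}$ for $n\gg0$, and $g[\sum h_nt^n]=\sum h_ng_{(n)}$ on $V\otimes R$.
- Since $f_{(-1)}\delta=f$, the operators $g_{(n)}$ generate $V$ from $\delta$.

**(4.3) The vertex operation.** Let $R=k[z]$ and $c=(z,0)$. Where $z$ is invertible, the two points are disjoint. Using the local coordinates $t-z$ and $t$, we get the factorization isomorphism
$$\kappa:V\otimes V\otimes k[z^{\pm1}]\xrightarrow{\ \sim\ }V_c[z^{-1}].$$
Modulo $z^n$, the set $|D|$ is $\{t=0\}$. So (3.2.2) gives compatible isomorphisms $V_c/z^n\simeq V[z]/z^n$. Passing to the limit and inverting $z$, we get a map $\tau:V_c[z^{-1}]\to V((z))$. Define
$$Y(v,z)w=\tau\kappa(v\otimes w).$$
This operation involves no coordinates on $U$. It has degree $0$, the operator $d$ is a derivation of it, and $Y(\delta,z)\delta=\delta$.

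**(4.3.1) Proposition.** *We have $Y(\delta,z)=\mathrm{id}$. For every generator $g$ and every $n\in\mathbb Z$,*
$$Y(g_{(n)}v,z)=\sum_{j\ge0}\binom nj\Bigl((-z)^jg_{(n-j)}Y(v,z)-(-1)^{|g||v|}(-z)^{n-j}\,Y(v,z)g_{(j)}\Bigr). \tag{4.3.2}$$
*These two properties determine $Y$.*

*Proof:* Let $h=t^m(t-z)^n\in K_c$, with $m,n\in\mathbb Z$. We compute $\tau\bigl(g[h]\kappa(v\otimes w)\bigr)$ in two ways. To move $g[h]$ through $\tau$, expand $h$ in powers of $z$. To move it through $\kappa$, expand $h$ in powers of $t-z$ and in powers of $t$, and use (4.2.1). We obtain
$$\begin{aligned}\sum_{j\ge0}\binom nj(-z)^jg_{(m+n-j)}Y(v,z)w={}&\sum_{j\ge0}\binom mjz^{m-j}\,Y(g_{(n+j)}v,z)w\\&+(-1)^{|g||v|}\sum_{j\ge0}\binom nj(-z)^{n-j}\,Y(v,z)g_{(m+j)}w.\end{aligned}$$
The left side converges $z$-adically, and the sums on the right are finite.

The case $m=0$ is (4.3.2). The case $n=0$, $v=\delta$ says that $Y(\delta,z)$ commutes with every $g_{(m)}$. It also fixes $\delta$, which generates $V$, so it is the identity. The last claim follows by induction on the number of operators $g_{(n)}$ applied to $\delta$. ∎

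Since $\tau$ induces an isomorphism $V_c/z^n\simeq V[z]/z^n$ for each $n$, the equality $Y(\delta,z)w=w$ means that $\kappa(\delta\otimes w)$ is regular at $z=0$, with value $w$. This is the unit axiom for $(\mathcal E_I)$. It holds on any curve, because near the diagonal an étale coordinate and a translation identify $O_c$ and $K_c$ with the rings used above.

It also shows that $Y$ is the vertex operation $v(z)w$ of [KV1, (6.2)]. That operation is read off from the chiral product, which takes polar parts of the sections $z^{-n}\kappa(v\otimes w)$ and identifies them with elements of $V((z))/V[[z]]$ by means of the unit. In other words, it is defined by requiring that $\kappa(v\otimes w)$ and $\kappa(\delta\otimes v(z)w)$ agree to all orders in $z$. Applying $\tau$ gives $v(z)w=Y(v,z)w$.

## 5. Identification with the chiral de Rham complex

**(5.1) Reminder on the sheaf $\Omega_X^{ch}$.** For a chart $U$ with coordinates $x$, the local model $\Omega^{ch}(U,x)$ of [MSV, 3.1–3.5] is the complex on the right side of (4.2.2), with the operators (4.2.3). The sign of $d$ is chosen so that it extends the de Rham differential. This complex is a vertex superalgebra with vacuum $1$. The field of $f\in A$ is the right side of (4.2.4), and the fields of $\phi^i_0$, $\psi^i_{-1}$, $a^i_{-1}$ are
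$$\sum_n\phi^i_nz^{-n},\qquad\sum_n\psi^i_nz^{-n-1},\qquad\sum_na^i_nz^{-n-1}.$$
The construction is written over $\mathbb C$ in [MSV], but uses only that the characteristic is $0$.

Let $\tilde x$ be a second coordinate system, and put $u^j_i=\partial x^j/\partial\tilde x^i$. The sheaf $\Omega^{ch}_X$ is glued by the isomorphisms of vertex algebras $\Omega^{ch}(U,\tilde x)\to\Omega^{ch}(U,x)$ given on generators by [MSV, (3.17)]:
$$\begin{aligned}f&\mapsto f,&\tilde\psi^i_{-1}&\mapsto\sum_ju^j_i\,\psi^j_{-1},\\\tilde\phi^i_0&\mapsto\sum_j\partial_j\tilde x^i\,\phi^j_0,\qquad&\tilde a^i_{-1}&\mapsto\sum_ju^j_i\,a^j_{-1}+\sum_{j,r}\partial_ru^j_i\,\phi^r_0\psi^j_{-1}.\end{aligned} \tag{5.1.1}$$
The products here are taken in the polynomial algebra (4.2.2).

**(5.1.2) Theorem** (Kapranov–Vasserot). *Let $X$ be a smooth variety over a field of characteristic $0$. The factorization structure makes $\mathcal{CDR}(\omega_X)$ a sheaf of differential vertex algebras, and as such it is isomorphic to $\Omega_X^{ch}$.*

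The proof is given in the next two subsections.

**(5.2) The isomorphism in a chart.** Formula (4.2.2) is an isomorphism of complexes
$$\Phi_x:\Omega^{ch}(U,x)\to\mathcal{CDR}(\omega_X)(U),$$
compatible with restriction to affine open subsets. It takes $1$ to $\delta$. By (4.2.3) and (4.2.4), it takes the modes of the generating fields to the operators $g_{(n)}$.

In every vertex superalgebra the field of the vacuum is the identity, and (4.3.2) holds for every element $g$, being a case of the Borcherds identity [K, §4.8]. By Proposition 4.3.1, the map $\Phi_x$ therefore takes the vertex operation of $\Omega^{ch}(U,x)$ to $Y$. The translation operator $v\mapsto v_{(-2)}\delta$ is determined by the operation and the vacuum. So $Y$ satisfies the vertex algebra axioms, and $\Phi_x$ is an isomorphism of differential vertex algebras.

**(5.3) Change of coordinates.** It remains to show that the isomorphism of vertex algebras $\Phi_x^{-1}\Phi_{\tilde x}$ is given by (5.1.1). For $f\in A$ and $\theta\in\operatorname{Der}A$, the vectors $f[t^{-1}]\delta$ and $\iota_\theta[t^{-1}]\delta$ are defined without coordinates. In any coordinates,
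$$f[t^{-1}]\delta=f,\qquad\iota_\theta[t^{-1}]\delta=\sum_j\theta(x^j)\,\psi^j_{-1}.$$

The first equality was noted in (4.2). For the second, let $\xi$ be the vector field attached to $\theta$ and $t^{-1}$. By (3.3.2),
$$\iota_\xi\delta=\sum_j\sum_{n<0}\xi(x^j_n)\big|_{\mathcal L^0(U)}\,\psi^j_n.$$
Here $\xi(x^j_n)$ is the coefficient of $t^n$ in $t^{-1}\rho(\theta x^j)$. On an arc, this series has at most a simple pole, and its residue is the value of $\theta x^j$ at the center of the arc. This proves the equality.

Taking $\theta=\partial/\partial\tilde x^i$, we get the first line of (5.1.1). The second line is obtained by applying $d$ to the first, with $f=\tilde x^i$. Indeed, $d$ is a derivation of the polynomial algebra (4.2.2), with $df=\sum_r\partial_rf\,\phi^r_0$ and $d\psi^j_{-1}=a^j_{-1}$.

Hence the $\Phi_x$ glue to an isomorphism $\Omega^{ch}_X\simeq\mathcal{CDR}(\omega_X)$. This proves Theorem 5.1.2. ∎

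**(5.3.1) Remark.** We did not use the fact that (5.1.1) respects operator products, which is proved by a computation with Wick's theorem in [MSV, Theorem 3.7]. For étale coordinates, this fact and the cocycle condition both follow from the description of the transition maps as $\Phi_x^{-1}\Phi_{\tilde x}$.
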